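\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Nm}{\operatorname{N}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Multiplicative sequences and the Peres--Schlag logarithm]{Badly approximable dilates of multiplicative sequences\\ and the Peres--Schlag logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a sequence has at most $k$ terms in each interval $[Y,2Y)$, the method of Peres and Schlag gives a dilate of it which stays at distance $\gg 1/(k\log k)$ from the integers. We replace $\log k$ by an arbitrarily small power of $\log k$ for all geometric progressions, and for semigroups generated by multiplicatively independent integers, such as $\{2^a3^b\}$. The results allow arbitrary inhomogeneous shifts, and in that form the exponent of the logarithm is optimal. For squares and higher powers we replace the logarithm by its square root.
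\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\|x\|$ for the distance from $x\in\R$ to the nearest integer. The badly approximable numbers are those $\alpha$ for which $n\|n\alpha\|$ stays away from zero. One may ask for their analogue along a sparse sequence $(t_n)$: how large can all the distances $\|t_n\alpha\|$ be kept? If the sequence has about $k$ terms in $[Y,2Y)$, a random model predicts that these terms can be kept at distance of order $1/k$.

For lacunary sequences the question goes back to Khintchine~\cite{Kh} and Erd\H os. After work of Pollington~\cite{Po}, de Mathan~\cite{dM}, Katznelson~\cite{Ka} and Dubickas~\cite{Du}, the prediction was confirmed up to a logarithm by Peres and Schlag.

\begin{Thm}[\cite{PS}]\label{T:PS}
Let $0<\tau<1/4$, and let $t_n$ be positive integers with $t_{n+1}/t_n\ge1+\tau$. Then there is $\alpha\in\R$ with $\inf_n\|t_n\alpha\|\ge c\,\tau/\log(1/\tau)$, where $c>0$ is absolute.
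\end{Thm}

The proof also works for real $t_n$ and for the shifted distances $\|t_n\alpha-y_n\|$. Moshchevitin adapted it to sequences of slower growth. Two of his examples are Furstenberg's sequence $s_1<s_2<\cdots$ of the integers $2^a3^b$, all of whose irrational dilates are dense modulo one~\cite{Fu}, and the values of a polynomial.

\begin{Thm}[\cite{Mo1,Mo2}]\label{T:Mo}
There are real numbers $\alpha$ and $\alpha'$ with
\[
\liminf_{n\to\infty}\sqrt n\,\log n\,\|s_n\alpha\|>0,\qquad \liminf_{n\to\infty}n\log n\,\|n^2\alpha'\|>0 .
\]
\end{Thm}

For related results see~\cite{BM} on powers of numbers close to $1$, and~\cite{BH} on Furstenberg's sequence. Each bound above misses the prediction by one logarithm, and it is an open problem whether this loss is necessary. We know of no earlier improvement for geometric progressions, for $(s_n)$, or for the squares.

We show that for multiplicative sequences no positive power of the logarithm is necessary. Our main results are the following two theorems.

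\begin{Thm}\label{T:geo}
For every $\eps>0$ there is $\tau_0>0$ with the following property. If $0<\tau<\tau_0$ and $y_0,y_1,\dots$ are real numbers, then there is $\xi\ge1$ such that
\[
\|\xi(1+\tau)^n-y_n\|\ge\frac{\tau}{(\log(1/\tau))^{\eps}}\qquad\text{for all }n\ge0 .
\]
\end{Thm}

\begin{Thm}\label{T:semi}
Let $\Sigma$ be the semigroup generated by $\ell\ge2$ multiplicatively independent integers greater than $1$. Let $(y_q)_{q\in\Sigma}$ be real numbers and let $\eps>0$. Then the set of $\alpha$ with
\[
\liminf_{q\in\Sigma,\ q\to\infty}(\log q)^{\ell-1}(\log\log q)^{\eps}\,\|q\alpha-y_q\|>0
\]
has Hausdorff dimension $1$ in every interval.
\end{Thm}

\begin{Cor}
For every $\eps>0$, the set of $\alpha$ with $\liminf\sqrt n\,(\log n)^{\eps}\|s_n\alpha\|>0$ has Hausdorff dimension $1$.
\end{Cor}

Theorem~\ref{T:geo} requires no arithmetic hypothesis on $\tau$. The Peres--Schlag method gives $\eps=1$ in both theorems. The next proposition shows that neither holds with a negative $\eps$, so the critical exponent is $0$.

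\begin{Prop}\label{P:sharp}
Let the shifts be independent and uniformly distributed modulo one. Then the following hold almost surely.
\begin{itemize}
\item[(i)] For a given $0<\tau<1/2$, every $\xi\in\R$ has $\inf_n\|\xi(1+\tau)^n-y_n\|\le2\tau$.
\item[(ii)] Every $\alpha\in\R$ has $\liminf(\log q)^{\ell-1}\|q\alpha-y_q\|\le C$, where $C$ depends only on $\Sigma$.
\end{itemize}
\end{Prop}

The first step of our argument needs only a second moment. It applies to Schmidt's question~\cite{Sc} whether $\liminf n\|n^2\alpha\|=0$ for every $\alpha$.

\begin{Thm}\label{T:pow}
Let $d\ge2$ be an integer and let $y_n\in\R$. Then the set of $\alpha$ with
\[
\liminf_{n\to\infty}n\sqrt{\log n}\,\|n^d\alpha-y_n\|>0
\]
has Hausdorff dimension $1$.
\end{Thm}

We do not reach $\eps=0$ in Theorems~\ref{T:geo} and~\ref{T:semi}, we do not treat general lacunary sequences, and Theorem~\ref{T:pow} does not answer Schmidt's question.

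Let us describe the method. We choose $\alpha$ one binary digit at a time, and avoiding the current obstacles costs a small amount $\gamma$ of entropy per digit. Over $w$ digits these choices can raise the probability of a future event by a factor $e^{\gamma w}$. An obstacle is determined by about $\log k$ digits, which is why the Peres--Schlag argument needs $\gamma\ll1/\log k$. We look at an obstacle only $R\asymp1/\gamma$ digits in advance. At that moment there may be too many obstacles, and we treat this as a new and much rarer obstacle, which we look at $R^2$ digits in advance. An excess of these is rarer still, and so on. After $J$ rounds we look $R^{J+1}$ digits ahead, which exceeds $\log k$ even when $R$ is a small power of $\log k$. The price is that we need Poissonian correlations of all orders up to $2^J$ on short intervals. We obtain them from sum-product estimates, after steering away from near-rational ratios between terms of the sequence.

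Section~\ref{S:con} contains the combinatorial part of the argument. In \S\ref{S:blocks} we count approximate linear relations in multiplicative sets, and in \S\ref{S:corr} we deduce the correlation estimates. The theorems are proved in \S\ref{S:proofs}. Appendix~\ref{A:prod} contains a lemma on product sets in number fields, and Appendix~\ref{A:sharp} the proof of Proposition~\ref{P:sharp}.

\section{Constraints on dyadic intervals}\label{S:con}

\subsection{A potential argument}
A \emph{cell of level} $n\in\Z$ is an interval $[i2^{-n},(i+1)2^{-n}]$ with $i\in\Z$. For a cell $I$, let $I^+$ be the concentric interval of three times the length. If $E$ is a set of cells of level $b$ and $I$ has level at most $b$, let $E[I]$ be the proportion of the level $b$ subcells of $I$ which belong to $E$.

A \emph{constraint} is a quadruple $(E,a,b,\kappa)$, where $a<b$ are integers, $E$ is a set of cells of level $b$, and $\kappa\ge0$. We say that it \emph{starts} at $a$. Given a countable family of constraints, a cell is \emph{forbidden} if it is contained in a member of one of the sets $E$. The family is \emph{admissible} if, for each of its constraints, $E[I]\le\kappa$ for every cell $I$ of level $a$ which is not forbidden. A countable union of admissible families is admissible.

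The next lemma is a weighted counting argument of a standard kind; compare~\cite{PS}, the generalized Cantor sets of~\cite{BV} and the potential game of~\cite{FSU}.

\begin{Lem}\label{L:pot}
Let $I_*$ be a cell of level $n_0$. Let $\gamma_m>0$ for $m\ge n_0$, and put $\Gamma(a,b)=\sum_{a\le m<b}\gamma_m$. Suppose that an admissible family has all starting levels at least $n_0$, and that
\begin{equation}\label{e:budget}
\sum_{(E,a,b,\kappa):\ a=m}\kappa\,e^{\Gamma(a,b)}\le\frac{\gamma_m}2\qquad\text{for every }m\ge n_0 .
\end{equation}
Let $\mathcal Z$ be the set of intersection points of sequences $I_*=I_{n_0}\supset I_{n_0+1}\supset\cdots$ in which $I_m$ has level $m$ and is not forbidden. Then $\mathcal Z\ne\varnothing$. If $\gamma_m\to0$, then $\dim \mathcal Z=1$.
\end{Lem}

\begin{proof}
For a cell $I$ of level $m$ put
\[
\Phi(I)=\sum_{(E,a,b,\kappa):\ a<m\le b}e^{\Gamma(m,b)}E[I].
\]
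We construct non-forbidden cells $I_m$ with $\Phi(I_m)\le1/2$. The cell $I_*$ qualifies. Given $I_m$, admissibility and~\eqref{e:budget} show that the mean of $\Phi$ over the two halves of $I_m$ is at most $e^{-\gamma_m}(1+\gamma_m)/2\le1/2$. Let $I_{m+1}$ be a half with $\Phi(I_{m+1})\le1/2$. It belongs to no set $E$, because that would give $\Phi(I_{m+1})\ge1$. Hence it is not forbidden.

Now let $\gamma_m\to0$ and suppose that $\dim\mathcal Z<\sigma<1$. Then $e^{\Gamma(n_0,b)}2^{-b}\ll2^{-\sigma b}$. Cover $\mathcal Z$ by intervals $U$ with $\sum|U|^\sigma$ very small. For each $U$ take the cells, at most three, which meet $U$ and have length in $[|U|,2|U|)$. Forbid these cells too, and include them in $\Phi$ as constraints starting at $n_0-1$. We still have $\Phi(I_*)\le1/2$, so the construction goes through. It produces a point of $\mathcal Z$ which lies in no $U$, a contradiction.
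\end{proof}

\subsection{Poissonian cells}
Fix $J\ge1$, let $R$ be a large integer, and put
\[
s=2^J,\qquad w_0=0,\qquad w_j=R^j\quad(1\le j\le J+1),\qquad W=w_J,\qquad L=w_{J+1}.
\]
Let $n\in\Z$ and $h=2^{-n}$. Let $X$ be a locally finite multiset in $\R$, and let $N(x)$ be the number of its points in $[x,x+h)$. Let $Z_0,Z_1,\dots$ be independent Poisson variables of mean $\lambda$. A cell $I$ of level $n-L$ is \emph{Poissonian} for $(X,\lambda)$ if
\begin{equation}\label{e:poisson}
\Bigl|\frac1{|I^+|}\int_{I^+}\prod_{i=1}^mN(x+u_ih)\,dx-\E\prod_{i=1}^mZ_{u_i}\Bigr|\le2^{-W}
\end{equation}
for all $m\le s$ and all integers $0\le u_1,\dots,u_m<2^W$.

\begin{Lem}\label{L:tower}
Let $R\ge R_0(J)$ and $\lambda\le1$. Put $\theta_0=\max(\lambda,2^{-R/16})$ and $\theta_j=2^{-w_j/2}$ for $j\ge1$. Then there are sets $E_j$ of cells of level $n-w_j$, for $0\le j\le J$, with these properties.
\begin{itemize}
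\item[(i)] Every cell of level $n$ which lies in a Poissonian cell and is within distance $h$ of $X$ belongs to $E_0$.
\item[(ii)] Let $I'$ be a cell of level $n-w_{j+1}$ contained in a Poissonian cell. If $j<J$, assume that $I'\notin E_{j+1}$. Then $E_j[I']\le30\theta_j$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $h_j=2^{w_j}h$ and $B_j=h_j/h_{j-1}$. Define $f_0=N$ and
\[
f_j(x)=\theta_{j-1}^{-2}\Bigl(\frac1{B_j}\sum_{0\le i<B_j}f_{j-1}(x+ih_{j-1})-\mu_{j-1}\Bigr)^2\qquad(1\le j\le J).
\]
Thus $f_j(x)$ is a polynomial of degree $2^j$ in the numbers $N(x+uh)$, $0\le u<2^{w_j}$. We write $F_j$ for the same polynomial evaluated at the variables $Z_u$, and the constants above are defined recursively by $\mu_j=\E F_j$.

Let $M_j$ be the $L^{s/2^j}$ norm of $F_j$. We claim that $M_j\le\theta_j$ for $j\ge1$. By symmetrization and Khintchine's inequality, for $p\ge2$ the centred mean of $B$ independent copies of a variable $F$ has $L^p$ norm at most $2\sqrt{p/B}\,\|F\|_{L^p}$. Therefore
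\[
M_j\le4s\,\theta_{j-1}^{-2}B_j^{-1}M_{j-1}^2 .
\]
Since $M_0\le s$, we get $M_1\le4s^32^{R/8-R}\le\theta_1$. For $j\ge2$, induction gives $M_j\le4s2^{w_{j-1}-w_j}\le\theta_j$. This proves the claim, and shows that $\mu_j\le\theta_j$ for all $j\ge0$.

Let $\Lambda_j$ be the sum of the absolute values of the coefficients of the polynomial $f_j$. Then $\Lambda_0=1$ and $\Lambda_j\le\theta_{j-1}^{-2}(\Lambda_{j-1}+1)^2$, so $\Lambda_j\le2^{w_j/4}$ by induction. Hence, if $I$ is Poissonian, the mean of $f_J$ over $I^+$ is at most $\mu_J+2^{W/4-W}\le2\theta_J$.

Fix such an $I$, and choose $t$ so that the mean of $f_J$ over the $3|I|/h_J$ points of $(t+h_J\Z)\cap I^+$ is at most $2\theta_J$. A \emph{$j$-window} is an interval $[x,x+h_j)$ with $x\in t+h_j\Z$. Call it \emph{bad} if $f_j(x)\ge1$. Let the members of $E_j$ inside $I$ be the cells of length $h_j$ which are within distance $h_j$ of a bad $j$-window. Each bad window accounts for at most five cells. A $0$-window which meets $X$ is bad, so (i) holds.

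Let $j<J$ and let $I'\subset I$ be as in (ii). At most three $(j+1)$-windows are within distance $h_j$ of $I'$, and none of them is bad. In each of them the mean of $f_j$ over the $j$-windows is less than $\mu_j+\theta_j\le2\theta_j$. As $f_j\ge0$, the proportion of bad $j$-windows in each is at most $2\theta_j$. Hence $E_j[I']\le5\cdot3\cdot2\theta_j$. For $j=J$ the same bound follows from the choice of $t$.
\end{proof}

\section{Linear relations in multiplicative blocks}\label{S:blocks}

Fix constants $C_0,C_1,C_2,\ldots\ge1$. For a finite set $Q\subset[Y,2Y)$, where $Y>0$, let $G_m$ be the set of products of $m$ ratios $q/q'$ with $q,q'\in Q$. We call $Q$ a \emph{$k$-block} if
\begin{itemize}
\item[(B1)] $\#G_m\le C_mk$ for every $m\ge1$;
\item[(B2)] distinct elements of $G_1$ differ by at least $k^{-C_0}$;
\item[(B3)] at most $(\log k)^{C_0}$ elements of $G_1$ are ratios of two integers from $[1,k]$.
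\end{itemize}
Put $V=Q/Y\subset[1,2)$. Then $\#V\le C_1k$, and the points of $V$ are $k^{-C_0}$-separated.

In this section and the next, asymptotic notation refers to $k\to\infty$ and is uniform over all $k$-blocks. A function of $k$ is \emph{negligible} if it is $O(k^{-A})$ for every $A$.

The first lemma is an approximate form of Chang's result~\cite{Ch} that a generalized arithmetic progression has little multiplicative structure. Like her, we specialize to a number field and count factorizations.

\begin{Lem}\label{L:span}
Fix $d$, $A$ and a negligible function $\eta$. For any $u_1,\dots,u_d\in[1,2]$, at most $k^{o(1)}$ elements $v\in V$ satisfy
\[
|r_0v-r_1u_1-\dots-r_du_d|\le\eta(k)
\]
for some integers $r_i$ with $|r_i|\le k^A$ and $r_0\ne0$.
\end{Lem}

\begin{proof}
Otherwise there are $\eps>0$, numbers $k_\nu\to\infty$, blocks $V_\nu$ and points $u_{i,\nu}$ for which the set $S_\nu$ of such $v$ has more than $k_\nu^\eps$ elements. For each $v\in S_\nu$ fix one relation, and put $c_i(v)=r_i/r_0$.

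Fix a non-principal ultrafilter on the indices $\nu$, and identify sequences which agree for almost all $\nu$. The real sequences bounded by some power of $k_\nu$, modulo those smaller than every power of $k_\nu$, form a field $\mathbb F$. The sequences of rationals whose numerators and denominators are bounded by some power of $k_\nu$ form a subfield $\mathbb F_0$. Let $u_i\in\mathbb F$ be the class of $(u_{i,\nu})$. Any sequence $v_\nu\in S_\nu$ has class $\sum_ic_iu_i$, where $c_i\in\mathbb F_0$ is the class of $(c_i(v_\nu))$.

The algebra $\mathbb F_0[u_1,\dots,u_d]$ is a finitely generated domain. By the Nullstellensatz its maximal ideals have zero intersection, and their residue fields are finite over $\mathbb F_0$. Hence there are $\mathbb F_0$-algebra homomorphisms $\phi_1,\dots,\phi_d$ from it to a finite extension $\mathbb K$ of $\mathbb F_0$ which are jointly injective on $\sum_i\mathbb F_0u_i$.

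Write $\mathbb K=\mathbb F_0[z]/(P)$ with $P$ monic of degree $D$. Represent $P$ by monic polynomials $P_\nu\in\Q[z]$ of degree $D$, and choose a root $z_\nu\in\C$ of each. The rule $z\mapsto(z_\nu)$ embeds $\mathbb K$ in the ultrapower of $\C$. So $\phi_j(u_i)$ is represented by numbers $u_{i,j,\nu}\in\Q(z_\nu)$ of absolute multiplicative height $k_\nu^{O(1)}$. Define
\[
\phi_{j,\nu}(v)=\sum_ic_i(v)u_{i,j,\nu}\qquad(v\in S_\nu).
\]
These numbers also have height $k_\nu^{O(1)}$. For every sequence $v_\nu\in S_\nu$, the sequence $\phi_{j,\nu}(v_\nu)$ represents the image of its class under $\phi_j$.

Fix an integer $m>2d/\eps$. For almost all $\nu$ the following hold.
\begin{itemize}
\item[(a)] The maps $\phi_{1,\nu},\dots,\phi_{d,\nu}$ are jointly injective on $S_\nu$.
\item[(b)] Each $\phi_{j,\nu}$ preserves all equalities $v_1\cdots v_m=v_1'\cdots v_m'$ between elements of $S_\nu$.
\end{itemize}
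Indeed, if one of these failed for almost all $\nu$, we could choose a counterexample for each such $\nu$ and pass to classes in $\mathbb F$. For (a), the two classes are distinct by (B2), which contradicts joint injectivity. For (b), we contradict the multiplicativity of $\phi_j$.

By (a), one of the sets $\phi_{j,\nu}(S_\nu)\smallsetminus\{0\}$ has at least $k_\nu^{\eps/d}-1$ elements. By (b) and (B1), it has at most $C_mk_\nu$ distinct $m$-fold products. By Lemma~\ref{L:prod} it has at least $k_\nu^{2-o(1)}$. This is a contradiction.
\end{proof}

The second lemma uses the comparison of neighbouring points, as in Solymosi~\cite{So}.

\begin{Lem}\label{L:line}
Let $r,r'$ be nonzero integers, $0<\eta<k^{-2C_0}/6$ and $|w|>3k^{C_0}\eta$. Then the number $M$ of pairs $(v,v')\in V^2$ with $|rv+r'v'-w|\le\eta$ is $O(k^{2/3})$.
\end{Lem}

\begin{proof}
Assume that $M\ge8$. Since $V$ is separated, distinct solutions differ in both coordinates, and when they are ordered by $v$ the coordinate $v'$ is monotone.

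Let $K(u)$ be the number of intervals $[iu,(i+1)u)$ which meet $\log V$. We have $K(1)=1$, $K(u/2)\le2K(u)$, and $K(u)=\#V\ge M$ for small $u$. So we can choose $u$ with $M/8<K(u)\le M/4$. Let $D$ be the number of $g\in G_1$ with $|\log g|<u$. Pick one $v\in V$ for each of the $K(u)$ intervals and multiply it by all these $g$. Each product arises at most three times, and there are at most $\#G_2$ products. Hence $D\le24C_2k/M$.

For at least $M-1-2(K(u)-1)\ge M/2$ solutions $(v,v')$, the next solution $(gv,g'v')$ lies in the same pair of intervals. There are at most $D^2$ possibilities for $(g,g')$, and $g\ne1$. Eliminating $rv$ from the two inequalities gives
\[
|(g'-g)r'v'-(1-g)w|\le3\eta .
\]
Since $|1-g||w|>3\eta$, we have $g'\ne g$, and so $|g'-g|\ge k^{-C_0}$. Thus $(g,g')$ determines $v'$ to within $6k^{C_0}\eta<k^{-C_0}$, and hence determines the solution. It follows that $M/2\le(24C_2k/M)^2$.
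\end{proof}

\section{Correlations on short intervals}\label{S:corr}

Fix $J\ge1$, and set
\begin{equation}\label{e:param}
R=\bigl\lceil(\log k)^{2/(2J+1)}\bigr\rceil,\qquad\delta=\frac1{k(\log k)^{1/J}},\qquad H=k^{1/100}.
\end{equation}
With $s$, $W$, $L$ as in \S\ref{S:con}, we have
\begin{equation}\label{e:sizes}
W=o(\log k),\qquad L/\log k\to\infty,\qquad L\le(\log k)^2,\qquad k\delta=o(1/R).
\end{equation}
Let $n\in\Z$, $h=2^{-n}$ and $Y=\delta/h$. Let $Q\subset[Y,2Y)$ be a $k$-block, and let $y_q$ $(q\in Q)$ be real numbers. Put $X_q=\{x:qx-y_q\in\Z\}$. All estimates below are uniform in $n$ and in the $y_q$.

\subsection{Resonances}
A \emph{resonance} is a triple $(g,r,r')$ with $g\in G_1$, integers $1\le r,r'\le H$, and
\[
0<|rg-r'|\le k^{-C_0-1}.
\]
By (B2), the pair $(r,r')$ determines $g$. For each $q\in Q$ with $gq\in Q$ define the phase
\[
\vartheta_q(x)=r(gqx-y_{gq})-r'(qx-y_q).
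\]
Its slope has absolute value in $[\omega,2\omega)$, where $\omega=Y|rg-r'|$. Let $S(x)$ be the number of $q$ with $\|\vartheta_q(x)\|\le k^{-9/10}$. A cell $I$ of level $n-L$ is \emph{calm} if, for every resonance, the mean of $S$ over $I^+$ is at most $k^{1/2}$.

\begin{Lem}\label{L:res}
To each resonance one can attach a set $E$ of cells of level
\[
b=\min\bigl(n-L,\lceil\log_2(\omega k)\rceil\bigr)
\]
such that $E[I'']\ll k^{-2/5}$ for every cell $I''$ of level $a=b-\lceil\log_2k\rceil-1$. Every cell of level $n-L$ which is not calm is contained in a member of one of these sets.
\end{Lem}

\begin{proof}
Define $S^*$ like $S$, but with threshold $2k^{-9/10}$. Let $E$ consist of the cells $I'$ of level $b$ for which the mean of $S^*$ over $(I')^+$ exceeds $k^{1/2}$. A cell $I''$ of level $a$ has length at least $1/\omega$, so the mean of $S^*$ over $(I'')^+$ is $O(k^{1/10})$. Markov's inequality gives the bound for $E[I'']$.

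Suppose that $I$ has level $n-L$ and the mean of $S$ over $I^+$ exceeds $k^{1/2}$. If $b=n-L$, then $I\in E$. Otherwise let $I'\supset I$ have level $b$. Then $S>k^{1/2}$ at some point of $(I')^+$, and every phase varies by at most $6/k$ on $(I')^+$. So $S^*>k^{1/2}$ throughout $(I')^+$, and $I'\in E$.
\end{proof}

\subsection{Calm cells are Poissonian}
By (B3) and greedy colouring, $Q$ splits into at most $(\log k)^{C_0}$ \emph{classes}, such that no ratio of two distinct elements of one class is a ratio of integers from $[1,k]$. As usual for correlations of dilated sequences (see~\cite{RZ}), the next proof reduces to counting linear relations.

\begin{Prop}\label{P:poisson}
Let $Q'$ be a class. Let $X$ be the union, with multiplicities, of the sets $X_q$ for $q\in Q'$, and let $\lambda=\sum_{q\in Q'}qh$. If $k$ is large, then every calm cell $I$ is Poissonian for $(X,\lambda)$.
\end{Prop}

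\begin{proof}
Let $x$ be uniform in $I^+$. Fix $m\le s$ and integers $0\le u_1,\dots,u_m<2^W$. For distinct $q_1,\dots,q_m\in Q'$ put $\vv=(q_1,\dots,q_m)/Y$. Let $P(\vv)$ be the probability that $X_{q_j}$ meets $[x+u_jh,x+(u_j+1)h)$ for every $j$. With $\sigma=1/(200s^2)$, we shall prove that
\begin{equation}\label{e:fact}
\sum_{\vv}P(\vv)=\lambda^m+O(k^{-\sigma/2}).
\end{equation}
This suffices. Indeed, each $X_q$ has at most one point in $[x,x+2^Wh)$. So the first term in~\eqref{e:poisson} is a sum of expressions of the form~\eqref{e:fact}, one for each partition $\mathcal P$ of $\{1,\dots,m\}$ on whose parts $u_i$ is constant. The Poisson moment is the sum of $\lambda^{\#\mathcal P}$ over the same partitions, and $2^{-W}=k^{-o(1)}$.

\smallskip
\emph{Step 1: the space of relations.}
In the variable $z=Yx$, the interval $I^+$ has length $T=3\cdot2^L\delta$. Put $T_i=T^{(i+1)/(s+3)}$ for $0\le i\le s+1$. By~\eqref{e:sizes}, the quantities $1/T_0$, $T_i/T_{i+1}$ and $T_i/T$ are negligible. Let $U_i\subset\Q^m$ be the span of
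\[
\{\rr\in\Z^m:\ |\rr|\le k^{s+1},\ |\rr\cdot\vv|\le1/T_i\},
\]
where $|\rr|$ is the sup norm. These $s+2$ spaces decrease, so $U_i=U_{i+1}$ for some $i\le s$. For each $\vv$ fix such an $i$, and put $U=U_i$, $t=\dim U$ and $d=m-t$. By Cramer's rule,
\begin{equation}\label{e:cramer}
|\rr\cdot\vv|\le k^{O(1)}|\rr|/T_{i+1}\qquad(\rr\in U).
\end{equation}
In particular $U$ contains no standard basis vector $\mathbf e_j$.

Call $F\subset\{1,\dots,m\}$ a \emph{base} if the vectors $\mathbf e_f$, $f\in F$, give a basis of $\Q^m/U$. A base has $d$ elements, and every index belongs to some base. Suppose that $U$ is spanned by integer vectors of norm at most $B$. Then, again by Cramer's rule, for each base $F$ and each $j\notin F$ there is
\begin{equation}\label{e:echelon}
\rr\in U\cap\Z^m\quad\text{supported on }F\cup\{j\},\qquad r_j\ne0,\qquad|\rr|\le s!\,B^s.
\end{equation}
We may always take $B=k^{s+1}$. By~\eqref{e:cramer} and Lemma~\ref{L:span}, once the coordinates of $\vv$ in $F$ are chosen, each other coordinate has $k^{o(1)}$ possible values. Hence
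\begin{equation}\label{e:count}
\text{at most $k^{d+o(1)}$ tuples $\vv$ have a given value of $d$.}
\end{equation}

\smallskip
\emph{Step 2: the main term.}
The event defining $P(\vv)$ says that $z\vv$ lies in a box in $(\R/\Z)^m$ with sides $q_jh$. Suppose that $t=0$. For $0<|\rr|\le k^{s+1}$, the Fourier coefficient at $\rr$ of the distribution of $z\vv$ is then at most $T_i/T$ in absolute value. The Erd\H os--Tur\'an--Koksma inequality gives
\[
P(\vv)=\prod_jq_jh+O(k^{-s-1}).
\]
By~\eqref{e:count}, at most $k^{m-1+o(1)}$ elements of $(Q')^m$ have a repeated entry or have $t\ge1$. For each of them $\prod_jq_jh\le(2/k)^m$. So the tuples with $t=0$ contribute $\lambda^m+O(k^{-1+o(1)})$ to~\eqref{e:fact}.

\smallskip
\emph{Step 3: an upper bound when $t\ge1$.}
Put $\rho=2^{W+1}\delta=k^{-1+o(1)}$. Our event implies
\begin{equation}\label{e:hit}
\|v_jz-y_{q_j}\|\le\rho\qquad(1\le j\le m).
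\end{equation}
Cut the range of $z$ into equal \emph{pieces} of length between $T_i/2$ and $T_i$, and consider one piece. Majorize each condition in~\eqref{e:hit} by a multiple of a Fej\'er kernel, of degree at most $1/\rho$ and with coefficients $O(\rho)$. Majorize the piece by a nonnegative function of integral $O(T_i)$ whose Fourier transform is supported in $[-1/T_i,1/T_i]$. On integrating, we find that the proportion of the piece on which~\eqref{e:hit} holds is
\[
\ll\rho^m\,\#\{\rr\in U\cap\Z^m:|\rr|\le1/\rho\}.
\]
Let $1\le\lambda_1\le\dots\le\lambda_t$ be the successive minima of $U\cap\Z^m$. The number of lattice points here is $\ll\prod_j(1+1/(\rho\lambda_j))$. So the proportion is
\begin{equation}\label{e:piece}
\ll\rho^d\max(\rho,1/\lambda_t)\le\rho^d .
\end{equation}
By~\eqref{e:count}, the tuples with $\lambda_t\ge k^\sigma$ contribute at most $k^{-\sigma+o(1)}$ to~\eqref{e:fact}.

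\smallskip
\emph{Step 4: short relations.}
There are $O(k^{s^2\sigma})=O(k^{1/200})$ spaces $U\ne0$ with $\lambda_t<k^\sigma$. It remains to show that the tuples with a given such $U$ and a given $i$ contribute at most $k^{-1/3+o(1)}$. Now the vectors in~\eqref{e:echelon} have norm at most $H$. By~\eqref{e:cramer} and (B2), the coordinates of $\vv$ in any base determine $\vv$.

Suppose first that $U$ contains no integer vector of norm at most $H$ with exactly two nonzero entries. Take a base $F$, an index $j\notin F$, and $\rr$ as in~\eqref{e:echelon}. There is $f\in F$ with $r_f\ne0$. Fix the coordinates of $\vv$ in $F\smallsetminus\{f\}$, which can be done in $O(k^{d-1})$ ways. Then
\[
|r_jv_j+r_fv_f-w|\le k^{O(1)}/T_{i+1}
\]
for a fixed $w$. Since $r_j\mathbf e_j+r_f\mathbf e_f\notin U_i$, we have $|r_jv_j+r_fv_f|>1/T_i$, and so $|w|>1/(2T_i)$. Lemma~\ref{L:line} leaves $O(k^{2/3})$ choices for $v_f$. By~\eqref{e:piece} the contribution is $\ll k^{d-1/3}\rho^d=k^{-1/3+o(1)}$.

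Suppose now that $U$ contains such a vector. By~\eqref{e:cramer} its two entries have opposite signs, so we can write it as $r\mathbf e_{j'}-r'\mathbf e_j$ with $1\le r,r'\le H$. Put $g=v_{j'}/v_j$. Then $|rg-r'|\le k^{O(1)}/T_{i+1}$, and $rg\ne r'$ because $Q'$ is a class. So $(g,r,r')$ is a resonance, and it is the same for all tuples under consideration.

The phase $\vartheta_{q_j}$ varies negligibly on each piece, and~\eqref{e:hit} implies $\|\vartheta_{q_j}\|\le2H\rho$. Hence~\eqref{e:hit} can hold only in pieces on which $\|\vartheta_{q_j}\|\le k^{-9/10}$ throughout. By~\eqref{e:piece},
\[
P(\vv)\ll\rho^d\cdot\operatorname{Prob}\bigl(\|\vartheta_{q_j}(x)\|\le k^{-9/10}\bigr).
\]
Using a base which contains $j$, we see that $O(k^{d-1})$ tuples have a given $q_j$. The sum of the last probability over $q_j$ is at most $k^{1/2}$, because $I$ is calm. So the contribution is at most $k^{-1/2+o(1)}$. This proves~\eqref{e:fact}.
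\end{proof}

\subsection{The constraints of a block}
Define the \emph{cost} of a constraint $(E,a,b,\kappa)$ to be $\kappa\,e^{(b-a)/(10R)}$.

\begin{Prop}\label{P:block}
If $k$ is large in terms of $J$ and $(C_m)$, there is a finite admissible family of constraints, all with $b\le n$, such that every point $x$ of a non-forbidden cell of level $n$ satisfies
\[
\|qx-y_q\|>\delta\qquad\text{for all }q\in Q.
\]
The family consists of the following types.
\begin{itemize}
\item[(i)] Type $0$: constraints starting at $n-R$, of total cost at most $1/(200R)$.
\item[(ii)] Type $j$, for $1\le j\le J$: constraints starting at $n-R^{j+1}$, of total cost at most $2^{-R/4}$.
\item[(iii)] Type $(r,r')$, for each resonance $(g,r,r')$: one constraint, starting at the level $a$ of Lemma~\ref{L:res}, of cost at most $2^{-R/4}H^{-2}$.
\end{itemize}
\end{Prop}

\begin{proof}
Lemma~\ref{L:res} gives the constraints in (iii). Each has cost $k^{-2/5+o(1)}\le2^{-R/4}H^{-2}$, and together they forbid all cells of level $n-L$ which are not calm.

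For each class apply Lemma~\ref{L:tower} to the pair $(X,\lambda)$ of Proposition~\ref{P:poisson}, and add the constraints
\[
(E_j,\ n-w_{j+1},\ n-w_j,\ 30\theta_j),\qquad0\le j\le J.
\]
Since calm cells are Poissonian, the family is admissible. If $\|qx-y_q\|\le\delta$, then $x$ is within $\delta/q\le h$ of $X_q$, so every cell of level $n$ containing $x$ is forbidden.

There are at most $(\log k)^{C_0}=2^{o(R)}$ classes, and the sum of $\lambda$ over them is at most $2C_1k\delta=o(1/R)$. So the total cost of type $0$ is $o(1/R)$. For $j\ge1$, each class costs at most $30\cdot2^{-w_j/2}e^{w_j/10}\le2^{-R/3}$. This gives (ii).
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:geo}]
Choose $J>1/\eps$. Put $\beta=1+\tau$ and $k=\lceil1/\tau\rceil$, and define $R$ and $\delta$ by~\eqref{e:param}. Let $Q_n$ be the set of the numbers $\beta^j$, $j\ge0$, which lie in $[2^n\delta,2^{n+1}\delta)$.

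Each $Q_n$ is a $k$-block with $C_0=2$ and $C_m=3m$. Indeed, $G_1$ is contained in $\{\beta^j:|j|\le k\}$, and this set is $k^{-2}$-separated for large $k$. This gives (B1) and (B2). The rational powers of $\beta$ form a cyclic group, so at most $2\log_2k+1$ of them are ratios of integers from $[1,k]$. This gives (B3).

Take the union of the families of Proposition~\ref{P:block} over all $n$ with $Q_n\ne\varnothing$. A pair $(r,r')$ determines the same $g$ in all blocks in which it occurs. Hence, for each type, the difference between $n$ and the starting level does not depend on $n$. It follows that the starting levels are bounded below, and that the constraints starting at any one level have total cost at most
\[
\frac1{200R}+(J+1)2^{-R/4}\le\frac1{20R}.
\]
Apply Lemma~\ref{L:pot} with $\gamma_m=1/(10R)$ and $I_*=[2^{-n_0},2^{1-n_0}]$, where $n_0\le0$ is below all starting levels. We get $\xi\ge1$ with $\|\xi\beta^j-y_j\|>\delta$ for all $j\ge0$. Finally, $\delta\ge\tau(\log(1/\tau))^{-\eps}$ for small $\tau$.
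\end{proof}

For Theorem~\ref{T:semi} we use the theorem of Baker and W\"ustholz~\cite{BW} in the following form. Let $x_1,\dots,x_t$ be positive rationals, where $x_i$ has numerator and denominator at most $H_i$, and let $e_i$ be integers with $|e_i|\le B$. If $\Lambda=\sum e_i\log x_i\ne0$, then
\begin{equation}\label{e:baker}
\log|\Lambda|\ge-C(t)\log(3B)\prod_i\log(3H_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:semi}]
Let $p_1,\dots,p_\ell$ be the generators, and choose $J>1/\eps$. Put $k_n=n^{\ell-1}$, and define $R_n$ and $\delta_n$ by~\eqref{e:param} with $k=k_n$. Let $Y_n=2^n\delta_n$ and $Q_n=\Sigma\cap[Y_n,2Y_n)$. Since $Y_{n+1}\le2Y_n$ and $Y_n\to\infty$, the sets $Q_n$ with $n\ge n_1$ cover all but finitely many elements of $\Sigma$, for any $n_1$.

For large $n$ the set $Q_n$ is a $k_n$-block, with constants depending only on $\Sigma$. The elements of $G_m$ have the form $\prod p_i^{e_i}$ with $|e_i|\le m(n+1)$, and they lie in $(2^{-m},2^m)$. Given $e_1,\dots,e_{\ell-1}$, there are at most $2m+1$ choices of $e_\ell$, which proves (B1). Property (B2) follows from~\eqref{e:baker}. If $\prod p_i^{e_i}$ is a ratio of integers from $[1,k_n]$, then its $p$-adic valuations are $O(\log k_n)$. By multiplicative independence so are the $e_i$, which proves (B3).

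Take the union of the families of Proposition~\ref{P:block} over $n\ge n_1$. By~\eqref{e:baker}, applied to $p_1,\dots,p_\ell$ and $r/r'$, every resonance of $Q_n$ has $|rg-r'|\ge\exp(-O((\log n)^2))$. Together with~\eqref{e:sizes}, this shows that every constraint of $Q_n$ has
\begin{equation}\label{e:lag}
n-O((\log n)^2)\le a<b\le n .
\end{equation}
Let $I_*$ be any cell of level $n_0\ge2$, put $\gamma_m=1/(20R_m)$, and take $n_1$ large. For $m\ge n/2$ we have $\gamma_m\le1/(10R_n)$. So each term $\kappa e^{\Gamma(a,b)}$ in~\eqref{e:budget} is at most the cost of its constraint.

Consider the constraints which start at a level $m$. By~\eqref{e:lag} we may assume that $m\ge n_1/2$, and they come from $O((\log m)^2)$ blocks $Q_n$ with $m<n\le2m$. In this range $R_n$ takes at most two values, so at most two blocks have $n-R_n=m$. The total cost is therefore at most
\[
\frac2{200R_m}+O\bigl((\log m)^2\,2^{-R_m/4}\bigr)\le\frac{\gamma_m}2 .
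\]
Since $\gamma_m\to0$, Lemma~\ref{L:pot} gives a subset of $I_*$ of dimension $1$ whose points $\alpha$ satisfy $\|q\alpha-y_q\|>\delta_n$ for all $n\ge n_1$ and $q\in Q_n$. For $q\in Q_n$ we have $\log q\asymp n$, and hence $\delta_n\asymp(\log q)^{1-\ell}(\log\log q)^{-1/J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pow}]
Implied constants here depend only on $d$. Let $c>0$ be small. For large $i$ put
\[
M=2^i,\qquad\delta=\frac c{M\sqrt i},\qquad R=\lceil\sqrt i\,\rceil,
\]
and define $n=n(i)$ and $h=2^{-n}$ by $\delta M^{-d}\le h<2\delta M^{-d}$. Let $\rho=(2M)^d(2^R+1)h$, so that $\rho\asymp2^R\delta$. Let $F(x)$ be the number of integers $v\in[M,2M)$ with $\|v^dx-y_v\|\le\rho$.

The mean of $F$ on $[0,1]$ is $2\rho M$. If $\gcd(v,v')=g$, then by Parseval's identity the covariance of the conditions for $v$ and $v'$ is
\[
\ll\sum_{j\ge1}\min\Bigl(\rho,\frac{g^d}{jM^d}\Bigr)^2\ll\frac{\rho g^d}{M^d}.
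\]
Since $d\ge2$, the variance of $F$ is $\ll\rho M^{-d}\sum_{g\le2M}g^d(M/g)^2\ll\rho M$.

Let $E_1$ be the set of cells of level $n-R$ on which $F>4\rho M$ everywhere. By Chebyshev's inequality, $E_1[I]\ll\sqrt i\,2^{-R}/c$ for every cell $I$ of level $0$. Let $E_0$ be the set of cells of level $n$ within distance $h$ of a solution of $v^dx-y_v\in\Z$ with $M\le v<2M$. A cell $I\notin E_1$ of level $n-R$ contains a point where $F\le4\rho M$. So at most $4\rho M$ solutions are within distance $h$ of $I$, and $E_0[I]\ll\rho M2^{-R}\ll c/\sqrt i$.

With these bounds as the values of $\kappa$, let $E_1$ start at $0$ and let $E_0$ start at $n-R$, for all $i\ge i_0$. This is an admissible family. Take
\[
I_*=[0,1],\qquad\gamma_m=\frac1{10\sqrt{(d+2)(m+1)}}.
\]
For large $i$ we have $i\le n-R<n\le(d+2)i$, and the levels $n-R$ increase strictly with $i$. Also $\Gamma(n-R,n)\le1$ and $\gamma_{n-R}\gg1/\sqrt i$. Thus~\eqref{e:budget} holds at all positive levels if $c$ is small. Since $\Gamma(0,n)\le\sqrt i/5$ and $\sum_i\sqrt i\,2^{-\sqrt i}e^{\sqrt i/5}$ converges, it holds at level $0$ if $i_0$ is large.

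By Lemma~\ref{L:pot}, a set of $\alpha$ of dimension $1$ satisfies $\|v^d\alpha-y_v\|>c\,2^{-i}/\sqrt i$ whenever $i\ge i_0$ and $2^i\le v<2^{i+1}$.
\end{proof}

\appendix

\section{Product sets in number fields}\label{A:prod}

Estimates of the following kind are due to Bourgain, Konyagin and Shparlinski~\cite{BKS} for rational numbers, and were extended to number fields in~\cite{BGKS}. We include a proof of the form that we use.

\begin{Lem}\label{L:prod}
Fix $D$, $B$ and $m$. Let $A$ be a set of nonzero elements of absolute multiplicative height at most $k^B$ in a number field of degree at most $D$. Then $A$ has at least $(\#A)^mk^{-o(1)}$ distinct $m$-fold products, uniformly in the field.
\end{Lem}

\begin{proof}
By the divisor bound, there are at most $Z^{1+o(1)}$ integral ideals of norm at most $Z$, and an ideal of norm $k^{O(1)}$ has $k^{o(1)}$ divisors. By Northcott's theorem, a unit cube in the logarithmic embedding contains the images of $O_D(1)$ units. Hence a principal fractional ideal has at most $(\log k)^{O(1)}$ generators in $A$.

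For $x\in A$ write $(x)=\mathfrak a_x/\mathfrak b_x$ with coprime integral ideals. Their norms are at most $k^{BD}$. Fix $\eta>0$. Choose integral ideals $\mathfrak u,\mathfrak v$ so as to maximize $\Nm(\mathfrak{uv})^\eta\,\#A'$, where
\[
A'=\{x\in A:\ \mathfrak u\mid\mathfrak a_x,\ \mathfrak v\mid\mathfrak b_x\}.
\]
Then $\#A'\ge k^{-2BD\eta}\#A$. For $x\in A'$ put $\mathfrak a'_x=\mathfrak a_x/\mathfrak u$ and $\mathfrak b'_x=\mathfrak b_x/\mathfrak v$.

By maximality, an ideal $\mathfrak w$ divides $\mathfrak a'_x$ for at most a proportion $\Nm(\mathfrak w)^{-\eta}$ of the $x\in A'$. So, for a given $y\in A'$, the proportion of $x$ with $\Nm(\gcd(\mathfrak a'_x,\mathfrak b'_y))>k^\eta$ is at most $k^{-\eta^2+o(1)}$. Therefore, for at least half of the tuples $(x_1,\dots,x_m)\in(A')^m$, the ideal
\[
\mathfrak g=\gcd\Bigl(\prod_i\mathfrak a'_{x_i},\ \prod_i\mathfrak b'_{x_i}\Bigr)
\]
has norm at most $k^{m^2\eta}$. The number $x_1\cdots x_m$ and the ideal $\mathfrak g$ determine both $\prod\mathfrak a'_{x_i}$ and $\prod\mathfrak b'_{x_i}$. These in turn determine the tuple up to $k^{o(1)}$ possibilities. So there are at least $(\#A')^mk^{-m^2\eta-o(1)}$ products, and $\eta$ is arbitrary.
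\end{proof}

\section{Random shifts}\label{A:sharp}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
(i) Put $\beta=1+\tau$ and fix $Z$. Take a $\tau\beta^{-N}$-dense set of $O_{Z,\tau}(\beta^N)$ points in $[-Z,Z]$. If some $\xi\in[-Z,Z]$ has all distances greater than $2\tau$, then one of these points $\xi'$ has $\|\xi'\beta^n-y_n\|\ge\tau$ for all $n\le N$. The probability of this is $O_{Z,\tau}(\beta^N(1-2\tau)^N)$, which tends to $0$.

(ii) Put $\psi(q)=A(\log q)^{1-\ell}$. The semigroup $\Sigma$ has $\gg(\log N)^\ell$ elements up to $N$. So we can choose $A$ such that, for each $q_0$ and all large $N$, the sum of $\psi(q)$ over $q\in\Sigma\cap[q_0,N]$ is at least $\log N$. Fix $q_0$ with $\psi(q_0)<1/2$, and take a $\psi(N)/N$-dense set of $N^{1+o(1)}$ points in $[0,1]$. If some $\alpha$ has $\|q\alpha-y_q\|\ge2\psi(q)$ for all $q\ge q_0$, then one of these points $\alpha'$ has $\|q\alpha'-y_q\|\ge\psi(q)$ for all $q\in\Sigma\cap[q_0,N]$. The probability of this is at most $N^{1+o(1)}\prod(1-2\psi(q))\le N^{-1+o(1)}$. So (ii) holds with $C=2A$.
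\end{proof}

\begin{thebibliography}{BGKS12}

\bibitem[BH17]{BH} D.~Badziahin and S.~Harrap, \emph{Cantor-winning sets and their applications}, Adv. Math. \textbf{318} (2017), 627--677.

\bibitem[BV11]{BV} D.~Badziahin and S.~Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. \textbf{228} (2011), 2766--2796.

\bibitem[BW93]{BW} A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem[BGKS12]{BGKS} J.~Bourgain, M.~Z. Garaev, S.~V. Konyagin and I.~E. Shparlinski, \emph{On the hidden shifted power problem}, SIAM J. Comput. \textbf{41} (2012), 1524--1557.

\bibitem[BKS08]{BKS} J.~Bourgain, S.~V. Konyagin and I.~E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), rnn090.

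\bibitem[BM12]{BM} Y.~Bugeaud and N.~Moshchevitin, \emph{On fractional parts of powers of real numbers close to $1$}, Math. Z. \textbf{271} (2012), 627--637.

\bibitem[Cha03]{Ch} M.-C. Chang, \emph{Factorization in generalized arithmetic progressions and application to the Erd\H os--Szemer\'edi sum-product problems}, Geom. Funct. Anal. \textbf{13} (2003), 720--736.

\bibitem[dM80]{dM} B.~de~Mathan, \emph{Numbers contravening a condition in density modulo $1$}, Acta Math. Acad. Sci. Hungar. \textbf{36} (1980), 237--241.

\bibitem[Dub06]{Du} A.~Dubickas, \emph{On the fractional parts of lacunary sequences}, Math. Scand. \textbf{99} (2006), 136--146.

\bibitem[FSU18]{FSU} L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1215.

\bibitem[Fur67]{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

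\bibitem[Kat01]{Ka} Y.~Katznelson, \emph{Chromatic numbers of Cayley graphs on $\Z$ and recurrence}, Combinatorica \textbf{21} (2001), 211--219.

\bibitem[Khi26]{Kh} A.~Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

\bibitem[Mos09]{Mo1} N.~G. Moshchevitin, \emph{On small fractional parts of polynomials}, J. Number Theory \textbf{129} (2009), 349--357.

\bibitem[Mos12]{Mo2} N.~G. Moshchevitin, \emph{Density modulo $1$ of lacunary and sublacunary sequences: application of Peres--Schlag's construction}, J. Math. Sci. \textbf{180} (2012), 610--625.

\bibitem[PS10]{PS} Y.~Peres and W.~Schlag, \emph{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem[Pol79]{Po} A.~D. Pollington, \emph{On the density of sequence $\{n_k\xi\}$}, Illinois J. Math. \textbf{23} (1979), 511--515.

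\bibitem[RZ02]{RZ} Z.~Rudnick and A.~Zaharescu, \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math. \textbf{14} (2002), 691--712.

\bibitem[Sch77]{Sc} W.~M. Schmidt, \emph{Small fractional parts of polynomials}, CBMS Regional Conference Series in Mathematics, vol.~32, Amer. Math. Soc., 1977.

\bibitem[Sol05]{So} J.~Solymosi, \emph{On the number of sums and products}, Bull. London Math. Soc. \textbf{37} (2005), 491--494.

\end{thebibliography}

\end{document}
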